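\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\BigO}{\mathcal{O}}
\newcommand{\PoA}{\ensuremath{\mathrm{PoA}}}
\newcommand{\PoS}{\ensuremath{\mathrm{PoS}}}
\newcommand{\Alg}{\textup{\textsc{BiasedGreedy}}}

\begin{document}

\title{The Price of Stable Metric Matchings \\[8pt]
\large{or: Matching the players one half at a time}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Emek, Langner, and Wattenhofer proved that minimum-cost perfect matchings in
metric graphs on $2n$ vertices have price of anarchy $\Theta(n^{\log(3/2)})$
and $\alpha$-price of stability $\Theta(n^{\log(1+1/(2\alpha))})$.
We give a short, self-contained proof of both results.
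It rests on one estimate: while a greedy algorithm matches half of the
remaining vertices, a running cost bound grows by a factor of at most
$1+1/(2\alpha)$.
\end{abstract}

\noindent
\textbf{Keywords:}
stable matching, $\alpha$-stability, metric costs, greedy matching,
price of stability, price of anarchy.

\section{Introduction}

Suppose that $2n$ players located in a metric space are to be paired up, and
that each of them wants a nearby partner.
A matching of minimum total cost need not be \emph{stable} in the sense of Gale
and Shapley~\cite{GS62}, since two players may both gain by leaving their
partners for each other.
How much more does a stable matching cost?

Emek, Langner, and Wattenhofer~\cite{ELW11,ELW15} settled this question.
They showed that the \emph{price of anarchy (\PoA)}, which measures the most
expensive stable matching against the optimum, is
$\Theta(n^{\log(3/2)})$.\footnote{All logarithms are binary.}
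Their main theorem concerns \emph{$\alpha$-stable} matchings, in which no two
players can both gain by a factor of more than $\alpha$.
It states that the corresponding \emph{price of stability (\PoS)}, which
measures the cheapest such matching against the optimum, is
$\Theta(n^{\log(1+1/(2\alpha))})$.

The two upper bounds have separate proofs in~\cite{ELW11}.
For the \PoA, a chain of reductions turns an arbitrary instance into an
extremal one on the real line.
For the \PoS, the execution of a greedy algorithm is recorded in a forest with
recursively defined virtual weights, and the worst trees are shown to be
balanced and complete.

We replace both proofs by one counting argument, which needs no trees, no
reductions, and no characterization of extremal instances.
A greedy algorithm fixes one pair at a time and maintains a reference matching
on the remaining players.
It departs from the reference matching only for an edge that is lighter than
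every reference edge by a factor of at least $\alpha$, and the cost of the
reference matching then rises by at most the weight of that edge.
Let $a_1 \le \dots \le a_m$ be the reference weights at some moment.
An iteration destroys at most two reference edges, so the next
$\lfloor m/2 \rfloor$ iterations raise the cost by at most
$a_1/\alpha$, $a_3/\alpha$, $a_5/\alpha, \dots$, respectively.
These terms add up to at most $(a_1 + \dots + a_m)/(2\alpha)$.
Thus each halving of the number of remaining players costs a factor of
$1 + 1/(2\alpha)$, which explains the exponent.
The proof covers all $n$ and all $\alpha \ge 1$, in complete and in complete
bipartite graphs, and it gives the exact prices when $n$ is a power of two.

\paragraph{Related work.}
Reingold and Tarjan~\cite{RT81} proved that repeatedly matching a closest pair
in a complete metric graph on $2n$ vertices costs at most $2n^{\log(3/2)} - 1$
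times the optimum, and they gave tight examples on the line.
Arkin et al.~\cite{ABE+09} related this heuristic to stable matchings and
introduced $\alpha$-stability in the geometric setting.
Our lower bound uses the examples of~\cite{RT81}, as adapted to $\alpha > 1$
in~\cite{ELW11}.
The only change is that we build them one pair at a time, which handles every
$n$ directly.
The flip operation, and the accounting that pays for each flipped edge twice,
also come from~\cite{ELW11}.

Closest to our cost analysis is the work of Ottolini and
Steinerberger~\cite{OS23} on greedy bipartite matching with concave costs.
They show that deleting a pair raises the optimal cost by at most the distance
within that pair; this is the inequality behind
Lemma~\ref{lemma:Budget} below.
They then compare each greedy edge with the \emph{average} edge of the current
optimum, which for the sum of the distances gives a ratio of $\BigO(n)$.
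Our contribution is Lemma~\ref{lemma:Halving}, which instead compares a whole
phase of iterations with every second edge of one sorted matching.
We are not aware of an earlier use of this argument for these bounds.

The trade-off between approximate stability and welfare in the maximization
setting was studied by Anshelevich, Das, and Naamad~\cite{ADN13}.
In that setting, Fernandez Abad, Klumper, and Sch\"afer~\cite{FKS26}, building
on Colini-Baldeschi et al.~\cite{CKST24}, obtain approximately stable matchings
by biasing the preferences towards a fixed optimal matching.
Our algorithm uses the same kind of bias, but updates the favored matching as
it runs.

\section{Setting and Preliminaries}

Throughout, $G$ is either a complete graph on $2n$ vertices or a complete
bipartite graph with $n$ vertices on each side, and its edges have positive
weights $w(e)$.
Every statement below holds for each of the two classes separately.
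We always assume that $G$ is \emph{metric}, meaning that each edge is a
shortest path between its endpoints.
The \emph{cost} of an edge set $F$ is $c(F) = \sum_{e \in F} w(e)$.
We write $M(x)$ for the partner of $x$ in a matching $M$, and $M^*$ for a
minimum-cost perfect matching of $G$.

\begin{definition}[$\alpha$-Stable Matching]
Let $\alpha \ge 1$.
A perfect matching $M$ is \emph{$\alpha$-stable} if every edge $(x,y)$ of $G$
satisfies
\begin{equation} \label{eq:Stable}
\min \{ w(x, M(x)),\, w(y, M(y)) \} ~\le~ \alpha \cdot w(x,y) \enspace .
\end{equation}
(For $(x,y) \in M$ this is automatic.)
A $1$-stable matching is called \emph{stable}.
\end{definition}

\begin{definition}[Prices of Anarchy and Stability]
Let $\PoA(G)$ be the largest value of $c(M)/c(M^*)$ over the stable matchings
$M$ of $G$, and let $\PoS_\alpha(G)$ be its smallest value over the
$\alpha$-stable matchings.
Their suprema over all metric graphs on $2n$ vertices are denoted by $\PoA(2n)$
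and $\PoS_\alpha(2n)$.
\end{definition}

\section{\boldmath$\alpha$-Price of Stability}
\label{section:PoS}

This section proves the main theorem of~\cite{ELW11} in the following explicit
form.

\begin{theorem} \label{theorem:PoS}
Let $n \ge 1$, $\alpha \ge 1$, and $\beta = 1 + 1/(2\alpha)$. Then
\[
2\beta^{\lfloor \log n \rfloor} - 1
~\le~ \PoS_\alpha(2n) ~\le~
2\beta^{\lceil \log n \rceil} - 1 \enspace .
\]
In particular, $\PoS_\alpha(2n) = \Theta(n^{\log(1 + 1/(2\alpha))})$, and this
is $\BigO(1)$ for $\alpha = \Omega(\log n)$.
\end{theorem}

The asymptotic statements follow from the displayed bounds, with constants
independent of $\alpha$.
Indeed, since $1 < \beta \le 3/2$, both bounds lie between
$\frac{2}{3} \beta^{\log n}$ and $3 \beta^{\log n}$, and
$n^{\log \beta} = \beta^{\log n} \le \exp((\log n)/(2\alpha))$.

We describe the algorithm in Sect.~\ref{section:Algorithm} and bound the cost
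of its output in Sect.~\ref{section:Cost}.
The lower bound is proved in Sect.~\ref{section:LowerBound}.

\subsection{Greedy Algorithm for \boldmath$\alpha$-Stable Matchings}
\label{section:Algorithm}

The algorithm \Alg{} builds a matching $M$ edge by edge.
A vertex not yet matched by $M$ is \emph{free}.
The algorithm also maintains a perfect matching $N$ of the free vertices,
called the \emph{reference matching}, which determines the \emph{biased
weights}
\[
w_N(e) ~=~
\begin{cases}
w(e) & \text{if } e \in N \enspace , \\
\alpha \cdot w(e) & \text{if } e \notin N \enspace .
\end{cases}
\]
Initially $M = \emptyset$ and $N = M^*$.
Each of the $n$ iterations selects an edge $e = (u,v)$ of minimum biased weight
among the edges with two free endpoints, breaking ties arbitrarily.
It adds $e$ to $M$ and updates $N$ as follows.
\begin{itemize}
\item
If $e \in N$, delete $e$ from $N$.
We say that $e$ is \emph{kept}.
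\item
If $e \notin N$, let $u' = N(u)$ and $v' = N(v)$, and replace $(u,u')$ and
$(v,v')$ in $N$ by $(u',v')$.
We say that $e$ is \emph{flipped}.
\end{itemize}
In the bipartite case $u'$ and $v'$ lie on opposite sides, because $u$ and $v$
do.
So $(u',v')$ is always an edge of $G$, and $N$ remains a perfect matching of
the free vertices.
After the last iteration, the algorithm returns $M$.\footnote{%
Given $M^*$, the running time is $\BigO(n^2 \log n)$, as in~\cite{ELW11}.
In each iteration it suffices to compare a lightest edge of $N$, found by
scanning $N$, with a lightest edge between free vertices, found by advancing a
pointer through the sorted list of all edges.}

\begin{lemma} \label{lemma:Stable}
Every matching $M$ returned by \Alg{} is $\alpha$-stable.
\end{lemma}
\begin{proof}
Given an edge $(x,y)$, let $e$ be the first selected edge that is incident to
$x$ or $y$.
When $e$ is selected, both $x$ and $y$ are still free, so
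$w(e) \le w_N(e) \le w_N(x,y) \le \alpha \cdot w(x,y)$.
As $e$ is $(x,M(x))$ or $(y,M(y))$, this gives~\eqref{eq:Stable}.
\end{proof}

\subsection{Cost Analysis}
\label{section:Cost}

Fix an execution of \Alg.
We track a single number, the \emph{budget} $B$, defined as $c(M^*)$ plus the
total weight of the edges flipped so far.

\begin{lemma} \label{lemma:Budget}
Initially and after every iteration,
\[
c(N) ~\le~ B
\qquad \text{and} \qquad
c(M) + c(N) ~\le~ 2B - c(M^*) \enspace .
\]
\end{lemma}
\begin{proof}
Initially both hold with equality.
Keeping an edge moves it from $N$ to $M$ and leaves $B$ unchanged, which
preserves both inequalities.
Flipping $(u,v)$ increases each of $B$ and $c(M)$ by exactly $w(u,v)$.
It increases $c(N)$ by
\[
w(u',v') - w(u,u') - w(v,v') ~\le~ w(u,v) \enspace ,
\]
because $G$ is metric and contains the path $u', u, v, v'$.
Again both inequalities are preserved.
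\end{proof}

Each iteration decreases $|N|$ by one.
For $0 \le m \le n$, let $N_m$ and $B_m$ be the reference matching and the
budget at the moment when $|N| = m$.
The next lemma is the key step.

\begin{lemma} \label{lemma:Halving}
For every $1 \le m \le n$, we have $B_{\lceil m/2 \rceil} \le \beta \cdot B_m$.
\end{lemma}
\begin{proof}
Order the edges $f_1, \dots, f_m$ of $N_m$ by non-decreasing weight.
Consider the next $\lfloor m/2 \rfloor$ iterations, which bring $|N|$ down to
$\lceil m/2 \rceil$.
An iteration removes at most two edges from $N$, so at the start of the $j$th
of them, some $f \in \{ f_1, \dots, f_{2j-1} \}$ is still in $N$.
If this iteration flips an edge $e$, then the selection rule gives
\[
\alpha \cdot w(e) ~=~ w_N(e) ~\le~ w_N(f) ~=~ w(f)
~\le~ \frac{w(f_{2j-1}) + w(f_{2j})}{2} \enspace .
\]
Summing over those $j \le \lfloor m/2 \rfloor$ at which a flip occurs, and then
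using Lemma~\ref{lemma:Budget}, we obtain
\[
B_{\lceil m/2 \rceil} - B_m
~\le~ \frac{c(N_m)}{2\alpha}
~\le~ \frac{B_m}{2\alpha} \enspace . \qedhere
\]
\end{proof}

\begin{corollary} \label{corollary:Cost}
Every matching $M$ returned by \Alg{} satisfies
$c(M) \le (2\beta^{\lceil \log n \rceil} - 1) \cdot c(M^*)$.
\end{corollary}
\begin{proof}
The map $m \mapsto \lceil m/2 \rceil$ takes $n$ to $1$ in
$\lceil \log n \rceil$ steps, and $B_n = c(M^*)$.
Hence $B_1 \le \beta^{\lceil \log n \rceil} c(M^*)$ by
Lemma~\ref{lemma:Halving}.
The last iteration keeps the only remaining edge, so $B_0 = B_1$.
Finally, $c(M) \le 2B_0 - c(M^*)$ by Lemma~\ref{lemma:Budget}.
\end{proof}

Together with Lemma~\ref{lemma:Stable}, this proves the upper bound of
Theorem~\ref{theorem:PoS}.

\subsection{Lower Bound}
\label{section:LowerBound}

Fix $0 < t < 1/\alpha$.
To \emph{split} a closed interval of length $\ell$ is to remove from its middle
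an open \emph{gap} of length $t\ell/(2+t)$, leaving two closed intervals of
length $\ell/(2+t)$.
Starting from $[0,1]$, split a longest interval $n-1$ times.
Let $H_n$ be the graph on the $2n$ endpoints of the resulting $n$ intervals,
with weights $w(x,y) = |x-y|$.
In the bipartite case, the left endpoints form one side and the right endpoints
form the other.
In both cases $H_n$ is metric, and the two ends of each interval, of each gap,
and of $[0,1]$ are joined by an edge.

\begin{lemma} \label{lemma:Forced}
Every $\alpha$-stable matching $M$ of $H_n$ consists of the $n-1$ edges across
the gaps and the edge joining $0$ and $1$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n = 1$ being trivial.
Let $(u,v)$ be the edge across the last gap, and let $\ell$ be the length of
the interval from which this gap was removed.
No vertex other than $u$ and $v$ lies in the interior of that interval.
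So every other vertex is at distance at least
$\ell/(2+t) > \alpha \cdot w(u,v)$ from both $u$ and $v$,
and~\eqref{eq:Stable} forces $(u,v) \in M$.
Deleting $u$ and $v$ leaves an $\alpha$-stable matching of $H_{n-1}$, to which
the inductive hypothesis applies.
\end{proof}

Let $L$ be the total length of the $n$ intervals.
Matching the two ends of each interval shows that $c(M^*) \le L$, whereas the
matching in Lemma~\ref{lemma:Forced} costs $(1 - L) + 1$.
Let $k = \lfloor \log n \rfloor$.
The first $2^k - 1$ splits produce $2^k$ intervals of length $(2+t)^{-k}$, and
further splits only decrease the total length.
Therefore $L \le (1 + t/2)^{-k}$, and
\[
\PoS_\alpha(2n) ~\ge~ \frac{2 - L}{L} ~\ge~ 2 (1 + t/2)^{k} - 1 \enspace .
\]
Letting $t$ tend to $1/\alpha$ completes the proof of
Theorem~\ref{theorem:PoS}.

\section{Price of Anarchy}
\label{section:PoA}

Since Corollary~\ref{corollary:Cost} holds however ties are broken, it also
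yields the other theorem of~\cite{ELW11}.

\begin{theorem} \label{theorem:PoA}
For every $n \ge 1$,
\[
2 (3/2)^{\lfloor \log n \rfloor} - 1
~\le~ \PoA(2n) ~\le~
2 (3/2)^{\lceil \log n \rceil} - 1 \enspace .
\]
In particular, $\PoA(2n) = \Theta(n^{\log(3/2)})$.
\end{theorem}
\begin{proof}
The lower bound follows from Theorem~\ref{theorem:PoS}, because
$\PoA(2n) \ge \PoS_1(2n)$.
For the upper bound, take $\alpha = 1$, so that $w_N = w$.
By Corollary~\ref{corollary:Cost}, it suffices to show that every stable
matching $S$ is returned by some execution of \Alg.
Suppose that all edges selected so far belong to $S$, so that $S$ matches the
free vertices among themselves.
Let $(x,y)$ be a lightest edge with two free endpoints.
By~\eqref{eq:Stable}, one of $(x, S(x))$ and $(y, S(y))$ has weight at most
$w(x,y)$, so the algorithm may select it next.
After $n$ such iterations it returns $S$.
\end{proof}

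\end{document}
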